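\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{theorem}{\textbf{Theorem}}

\newcommand{\gb}[2]{{#1 \brack #2}}
\newcommand{\sspan}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rca}{\mathcal{R}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\rank}{rank}

\title{The Capacity of Non-Coherent Network Coding over Every Finite Field and with Many Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the channel $Y=GX$ over $\F_q$, where $X$ consists of $m$ packets of length $T$ and $G$ is an unknown, uniformly random $n\times m$ matrix. Jafari Siavoshani, Mohajer, Fragouli and Diggavi analyzed it for large $q$. We treat every $q$. For $T\le n$ we give the capacity in closed form. We also find an explicit threshold $T_0\le 3n$ and solve the problem exactly for $T\ge T_0$, where the optimal input has one rank or two adjacent ranks. Between these ranges we show that $q^C$ need not be expressible by radicals, and we determine the capacity $C$ to within $O(\ln^2(n+q)/(n+q))$ bits, uniformly in all parameters. For large $q$ we correct the earlier capacity formula and set of optimal ranks. Finally, for any number of sources and any packet length, we find the capacity region to within $O(\ln q/q)$ bits, and we prove that coding vectors lose at most $6$ bits per slot in total over every field.
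\end{abstract}

\centerline{\textbf{Keywords}}
Random linear network coding, finite-field matrix channel, subspace coding, small fields, multiple access channel.

\section{Introduction}

When the nodes of a network forward random linear combinations of packets, the receiver sees the source packets multiplied by a matrix that nobody knows. The source can reveal this matrix by attaching coding vectors \cite{CWJ}, or it can encode its message in the span of its packets, as Koetter and Kschischang proposed \cite{KK}.

Jafari Siavoshani, Mohajer, Fragouli and Diggavi \cite{JMFD} modeled the network by a uniformly random $n\times m$ matrix over $\F_q$, redrawn in every slot. Their main theorems concern large $q$. They state that the capacity is $i^*(T-i^*)\log_2q+o(1)$ bits, where $i^*=\min[m,n,\lfloor T/2\rfloor]$, and they list the ranks used by the optimal input. The same paper gives an exact formula when $T>n+\min[m,n]$ and $q$ exceeds an implicitly defined bound. It also finds the leading term of the rate region of two sources when $T>2(m_1+m_2)$, and conjectures an extension to more sources. This leaves two questions: {\sf (i)} what is the capacity over a given field, such as $\F_2$, and {\sf (ii)} what is the rate region for many sources and arbitrary packet length?

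For the first question we solve the problem exactly, for every $q$, unless $T$ lies in an explicit window $n<T<T_0$. One would like a closed form inside the window too. We prove that none in radicals exists, and we give an approximation whose error vanishes as soon as either $q$ or $n$ grows. Along the way we find that Theorems~2 and~3 of \cite{JMFD} need correction. The first omits a term of one bit for some odd $T$, and the second omits a rank for a family of packet lengths. For the second question we determine the region, with no restriction on the number of sources or on $T$, up to a vanishing error for large $q$ and up to $6$ bits for every $q$.

The closest later work treats more general transfer matrices. N\'obrega, Silva and Uch\^oa-Filho \cite{NSU} reduce the capacity to a concave maximization over rank distributions, to be solved numerically, and evaluate constant-rank inputs in closed form. Yang \emph{et al.} \cite{Y1,Y2} give related reductions. They show in \cite{Y1} that constant-rank inputs lose at most about $\log_2\min[m,n]$ bits, and that rank $m$ is optimal if $m\le n$ and $T$ is sufficiently large. Our $T_0$ is the exact point at which this begins, and we also cover $m>n$. Invertible transfer matrices, with and without additive errors, are treated in \cite{SKK,BC}. For the analogous fading multiple access channel, Ngo, Yang and Guillaud \cite{NYG} found the degrees of freedom of two single-antenna users.

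We use three classical ideas: Muroga's method of equalizing divergences \cite{Mur}, the preservation of sign patterns by kernels with monotone likelihood ratio \cite{Kar}, and the analysis of weighted sum rates along a chain of user sets \cite{TH}.

The model is set up in \S\ref{sec:model} and the results are stated in \S\ref{sec:main}. We prove them for one source in \S\ref{sec:single} and for many sources in \S\ref{sec:mac}, and conclude in \S\ref{sec:concl}. Lemmas stated without proof are proved in the Appendix.

\section{Channel Model and Notation}\label{sec:model}

\subsection{Notation}

We write $\log$ for $\log_q$ and measure entropies and rates in $q$-ary symbols, so that \emph{one bit equals $\log2$}. The row space of $X$ is $\sspan X$. For positive integers $m,n,T$ put
\[
h=\min[m,n],\qquad M=\min[m,T],\qquad \delta=\min[m,n,T].
\]
Let $\psi(k,r)=\prod_{i=0}^{r-1}(q^k-q^i)$, and let $\gb kr=\psi(k,r)/\psi(r,r)$ be the Gaussian coefficient. The number $\gamma=\prod_{i\ge1}(1-q^{-i})^{-1}$ satisfies $\gamma<3.5$ and $\gamma=1+O(1/q)$. For $r\le k\le T$,
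\begin{equation}\label{eq:gauss}
q^{r(T-k)}\le \gb Tr\Big/\gb kr=\prod_{i=0}^{r-1}\frac{q^T-q^i}{q^k-q^i}\le\gamma q^{r(T-k)}.
\end{equation}

\begin{definition}[Rank law]
A uniformly random $n\times k$ matrix has rank $r$ with probability
\[
W(r|k)=\gb kr\psi(n,r)q^{-nk}.
\]
We write $\E_k$ for the average over $r\sim W(\cdot|k)$, and $\rho(k)=\E_k\,r$. For $0\le r<n$ we put
\[
V(r|k)=(1-q^{r-n})W(r|k),\qquad t(r)=\frac n{1-q^{r-n}}=n+\frac n{q^{n-r}-1}.
\]
\end{definition}
Note that $W(k|k)>1/\gamma$ for $k\le n$. We say that a sequence has \emph{pattern $(+,-)$} if no positive term comes after a negative term.

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:rank}
(a) For every function $\phi$,
$\E_{k+1}\phi-\E_k\phi=\sum_{r<n}V(r|k)\,[\phi(r+1)-\phi(r)]$.

(b) The increments $v_k=\rho(k+1)-\rho(k)$ lie in $[0,1]$, are nonincreasing, and satisfy $v_k\ge1-q^{k-n}$. For $1\le k\le n$ we have $v_{k-1}-v_k\ge q^{k-n}/8$. Also $0\le\min[n,k]-\rho(k)\le q^{-|n-k|}/(q-1)$.

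(c) Let $k<k'\le n$. If $u(0),\dots,u(k')$ has pattern $(+,-)$ and $\E_ku<0$, then $\E_{k'}u<0$.
\end{lemma}

\begin{lemma}\label{lem:entropy}
If $Z$ is integer valued, $c$ is real and $\tau>1$, then $H(Z)\le \E|Z-c|\,\log\tau+\log\frac{\tau+1}{\tau-1}$.
\end{lemma}

\begin{lemma}\label{lem:concave}
Let $1\le\nu\le T$. Let $\Gamma$ be nondecreasing and concave on $\{0,\dots,\nu\}$, with $\beta_j=\Gamma(j+1)-\Gamma(j)$, and let $\Phi(j)=(T-j)\Gamma(j)$. For $0<j<\nu$,
\[
c_j\triangleq2\Phi(j)-\Phi(j-1)-\Phi(j+1)=(T-j)(\beta_{j-1}-\beta_j)+\beta_{j-1}+\beta_j\ge2\beta_{j-1}.
\]
Let $k$ be the smallest maximizer of $\Phi(k)+\Phi(k+1)$ over $0\le k<\nu$. Then $\Phi(j)-\Phi(j-1)\ge c_j/2$ for $0<j\le k$, and $\Phi(j)-\Phi(j+1)\ge c_j/2$ for $k<j<\nu$.
\end{lemma}

\subsection{The Channel Model}

The single source channel of \cite{JMFD} is the memoryless channel $Y=GX$, where $X\in\F_q^{m\times T}$ and $G$ is uniform on $\F_q^{n\times m}$ and independent of $X$. Thus the $n$ rows of $Y$ are independent and uniform in $\sspan X$. We denote the capacity by $C$.

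Among inputs with a given rank distribution $\alpha=(\alpha_0,\dots,\alpha_M)$, the one that is uniform given its rank maximizes $I(X;Y)$ \cite{JMFD,NSU}. We consider only such inputs, and call a rank $k$ \emph{active} if $\alpha_k>0$. Each output matrix of rank $r$ has probability
\begin{equation}\label{eq:f}
f(r)=\sum_k\alpha_kq^{-nk}\frac{\psi(k,r)}{\psi(T,r)}.
\end{equation}
For $x$ of rank $k$, the divergence of $P_{Y|X=x}$ from $P_Y$ is
\begin{equation}\label{eq:D}
D_k=-nk-\E_k\log f(r),
\end{equation}
and $I(X;Y)=\sum_k\alpha_kD_k$. The Kuhn--Tucker conditions \cite[Theorem~4.5.1]{Gal} say that \emph{$\alpha$ is optimal if and only if every active rank maximizes $D_k$ over $0\le k\le M$}. In particular an optimal input has $f(\delta)>0$.

Rank $k$ alone achieves the rate \cite{JMFD,NSU,Y1}
\[
C_k=\E_k\log\left(\gb Tr\Big/\gb kr\right).
\]
We write $C_{k,k+1}$ for the best rate that uses only ranks $k$ and $k+1$. By \eqref{eq:f} and \eqref{eq:D}, it is the maximum of an explicit concave function of the single variable $\alpha_k\in[0,1]$.

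With $L$ sources the channel is $Y=\sum_{i=1}^LG_iX_i$, where $X_i\in\F_q^{m_i\times T}$, $m_i\ge1$, and the $G_i$ are independent and uniform. The rows of $Y$ are now independent and uniform in $\Pi=\sum_i\sspan{X_i}$. The capacity region $\Rca$ is the closed convex hull of the nonnegative vectors that satisfy $\sum_{i\in S}R_i\le I(X_S;Y|X_{S^c})$ for all sets $S$ of sources, for some independent inputs \cite{CT}.

\section{Main Results}\label{sec:main}

\subsection{Single Source}

The optimal rank distribution is always unique (Lemma~\ref{lem:incr}). Theorems~\ref{thm:short} and~\ref{thm:long} hold for every field size.

\begin{theorem}[Short packets]\label{thm:short}
Let
\[
A_r=\gb Tr\prod_{i=0}^{r-1}(1-q^{i-n})\,q^{-n/(q^{n-i}-1)},\qquad U=\log\sum_{r=0}^\delta A_r .
\]
If $T\le n$, then $C=U$ and all ranks $0,\dots,\delta$ are active. If $n<T\le n+h$, then
\begin{equation}\label{eq:near}
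0\le U-C\le\frac2{\ln q}\cdot\frac{\sum_{r=0}^{T-n-1}A_r}{\sum_{r=T-n}^hA_r}.
\end{equation}
\end{theorem}

The bound \eqref{eq:near} is $O(q^{-\ell^2/16})$ once $\ell=n+h-T$ is at least $\max[12,2\log_2(n+1)]$. This estimate and the optimal input for $T\le n$ are derived in \S\ref{sec:short}.

For long packets, define
\[
J(k,j)=\sum_{r=0}^{\min[k,n-1]}V(r|k)\log\frac{q^T-q^r}{q^j-q^r},\qquad \min[k,n-1]<j\le T,
\]
which increases with $T$. Put $T_0=n+h$ if $C_h\ge nh$ holds at $T=n+h$. Otherwise let $T_0$ be the least $T>n+h$ with $J(h-1,h)\ge n$.

\begin{theorem}[Long packets]\label{thm:long}
We have $n+h\le T_0\le n+h+\lceil n/(q^{n-h+1}-1)\rceil\le3n$.

(a) Let $T\ge T_0$, and let $k$ be the largest integer in $[h,M]$ with $J(k-1,k)\ge n$. If $k=M$ or $J(k,k)\le n$, then $k$ is the only active rank and $C=C_k$. Otherwise the active ranks are $k$ and $k+1$, and $C=C_{k,k+1}$.

(b) Let $T<T_0$. Then at least two ranks are active and none exceeds $h$.
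\end{theorem}

For $m\le n$ this says that $C=C_m$ exactly when $T\ge T_0$. Both $q^U$ and $q^{C_k}$ are obtained from rational numbers by arithmetic and extraction of roots. The next theorem shows that no formula of this kind covers the remaining window, and gives a substitute.

\begin{theorem}[Intermediate packets]\label{thm:mid}
(a) For $q=3$, $m=n=2$ and $T=4$, the number $q^C$ is not expressible by radicals over $\mathbb Q$.

(b) Let $n<T<T_0$. Let $k$ be the smallest maximizer of $(T-k)\rho(k)+(T-k-1)\rho(k+1)$ over $0\le k<h$, and put
\[
\widehat C=\log\Big(q^{C_{k,k+1}}+\sum_{0\le j\le h,\ j\ne k,k+1}q^{C_j}\Big).
\]
Then $\widehat C\ge C$, and the difference is $O\big(\ln^2(n+q)/(n+q)\big)$ bits, with an absolute implied constant.
\end{theorem}

Since $T_0\le3n$, Theorems~\ref{thm:short}--\ref{thm:mid} determine $C$ to any prescribed accuracy for all but finitely many $(q,h,n,T)$. For large fields we can also name the active ranks throughout.

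\begin{theorem}[Large fields]\label{thm:support}
Fix $m,n,T$. Let $\chi=1$ if $m\ge n$ or $m+n+T$ is odd, and $\chi=0$ otherwise. For all sufficiently large $q$, the active ranks are exactly
\[
\min[(T-n-\chi)^+,\delta],\ \dots,\ \delta .
\]
\end{theorem}

Theorem~3 of \cite{JMFD} gives this set with $\chi=0$ in all cases. It therefore misses one rank, of small probability, whenever $n<T\le n+h$ and $\chi=1$. For a direct check take $m=n=1$ and $T=2$. Rank $1$ alone gives $D_1=(1-1/q)\log(q+1)<1=D_0$, so it is not optimal for any $q$. The restriction to large $q$ in Theorem~\ref{thm:support} is necessary: we show in \S\ref{sec:largeq} that over $\F_2$ the active ranks need not form an interval.

\subsection{Multiple Sources}

For an integer vector $\bd$ with $0\le d_i\le m_i$, write $d_S=\sum_{i\in S}d_i$ and $|\bd|=\sum_id_i$. Let $\Rca^*$ be the convex hull of the boxes
\begin{equation}\label{eq:box}
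0\le R_i\le H(d_i)+\E\big[d_i(T-|\bd|)\big],\qquad i=1,\dots,L,
\end{equation}
over all \emph{random} $\bd$ with $|\bd|\le\min[n,T]$ and at most one nonconstant coordinate. Let $\Rca_{\rm cv}$ be the convex hull of the regions
\begin{equation}\label{eq:cv}
R_i\ge0,\qquad \sum_{i\in S}R_i\le(T-|\bd|)\,\rho(d_S)\quad\text{for all }S,
\end{equation}
over all deterministic $\bd$ with $|\bd|\le T$. These are the rates achieved with coding vectors.

\begin{theorem}\label{thm:mac}
Let $L,m_1,\dots,m_L,n,T$ be arbitrary.

(a) As $q\to\infty$ with these parameters fixed, the Hausdorff distance between $\Rca$ and $\Rca^*$ is $O(1/q)$, that is, $O(\ln q/q)$ bits.

(b) For every $q$,
\[
\Rca_{\rm cv}\subseteq\Rca\subseteq\Rca_{\rm cv}+\Big\{x\in\mathbb R_{\ge0}^L:\ \sum_ix_i\le6\log2\Big\}.
\]
\end{theorem}

Dropping the term $H(d_i)$, which is $O(1)$ bits, extends the region of \cite[Theorem~7]{JMFD} to all $L$ and $T$. For $L=1$ the largest rate in \eqref{eq:box} is $\log\sum_{d=0}^{\delta}q^{d(T-d)}$, which gives the following.

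\begin{corollary}\label{cor:bit}
As $q\to\infty$, the capacity in bits is $i^*(T-i^*)\log_2q+1+O(\ln q/q)$ if $T$ is odd and $T<2h$, and $i^*(T-i^*)\log_2q+O(\ln q/q)$ otherwise.
\end{corollary}

The extra bit is absent from \cite[Theorem~2]{JMFD}. It is already visible at $m=n=T=1$, which is a Z-channel with crossover probability $1/q$. It also shows that the gap in Theorem~\ref{thm:mac}(b) cannot be made to vanish.

\section{The Channel Capacity: Single Source Scenario}\label{sec:single}

\subsection{The Optimality Conditions in Difference Form}

All the proofs compare neighboring ranks. Let $\alpha$ be any input with $f(\delta)>0$. For $0\le r<\delta$ define
\[
\mu_r=\frac{\sum_k\alpha_kq^{-nk}\psi(k,r)\,q^k}{\sum_k\alpha_kq^{-nk}\psi(k,r)},\qquad
s(r)=\log\frac{f(r)}{f(r+1)},\qquad u(r)=(1-q^{r-n})\big(s(r)-t(r)\big),
\]
and put $u(n)=-n$. Thus $\mu_r$ is an average of $q^k$ over the active ranks $k\ge r$.

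\begin{lemma}\label{lem:incr}
(a) The sequence $\mu_r$ is nondecreasing, and $s(r)=\log\frac{q^T-q^r}{\mu_r-q^r}\ge0$. For $0\le k<M$,
\begin{equation}\label{eq:Delta}
\Delta_k\triangleq D_{k+1}-D_k=\sum_{r<n}V(r|k)s(r)-n=\E_ku .
\end{equation}

(b) If $n-1\le k<M-1$ and $\Delta_k\le0$, then $\Delta_{k+1}<0$.

(c) If $r<r'<\delta$, $\mu_{r'}\ge q^n$ and $u(r)\le0$, then $u(r')<0$.

(d) The optimal rank distribution is unique.
\end{lemma}

If rank $j\ge\delta$ is used alone, then $\mu_r=q^j$ and $\Delta_k=J(k,j)-n$.

\subsection{Proof of Theorem~\ref{thm:short}}\label{sec:short}

Put $f^*(r)=q^{-\sum_{i<r}t(i)}$ for $0\le r\le\delta$. There are $\gb Tr\psi(n,r)$ output matrices of rank $r$, and their total $f^*$-weight is $A_r$. So $Q(y)=q^{-U}f^*(\rank y)$ is a probability distribution.

For $x$ of rank $k$, the divergence of $P_{Y|X=x}$ from $Q$ is $U-nk-\E_k\log f^*$. By Lemma~\ref{lem:rank}(a), its increment in $k$ is $\sum_{r<n}V(r|k)t(r)-n=-nW(n|k)$. Hence this divergence equals $U$ for $k\le\delta$ and is at most $U$ for larger $k$. It follows that $C\le U$, and that
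\begin{equation}\label{eq:gap}
I(X;Y)=U-D(P_Y\|Q)\quad\text{whenever }\rank X\le\delta .
\end{equation}

We now try to produce $Q$ at the output. Giving weight $p_k$ to each input subspace of dimension $k$ gives each output matrix of rank $r$ the weight
\begin{equation}\label{eq:fp}
f(r)=\sum_{k\ge r}\gb{T-r}{k-r}q^{-nk}p_k .
\end{equation}
Let $b=(T-n)^+$. Define
\begin{equation}\label{eq:p0}
p^0_k=q^{nk}\sum_{j=0}^{\delta-k}(-1)^jq^{\binom j2}\gb{T-k}jf^*(k+j),\qquad b\le k\le\delta,
\end{equation}
and $p_k^0=0$ otherwise. By M\"obius inversion in the subspace lattice, the resulting output weights $f^0$ agree with $f^*$ for $b\le r\le\delta$. The absolute ratio of term $j+1$ to term $j$ in \eqref{eq:p0} is
\[
q^j\,\frac{q^{T-k-j}-1}{q^{j+1}-1}\,q^{-t(k+j)}<q^{T-k-n}\le1 .
\]
So $p_k^0>0$ for $b\le k\le\delta$. If $T\le n$, then $b=0$, and $\alpha_k=q^{-U}\gb Tkp^0_k$ is an input with $P_Y=Q$. This proves the first claim.

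Now let $b>0$, and choose $c$ so that $cp^0$ is a probability distribution on subspaces. Then $c\sum_{r\ge b}A_r\le1$. For $r<b$ we have $\mu_r\ge q^b$, so $s(r)\le n-\log(1-q^{r-b})$, whereas $t(r)>n$. Starting from $f^0(b)=f^*(b)$, this gives $f^0(r)\le\gamma f^*(r)$. The function $\varphi(x)=x\ln x-x+1$ vanishes at $1$ and is below $2$ on $[0,3.5]$. Using $\ln(cq^U)\le cq^U-1$, we get
\[
D(P_Y\|Q)\ln q\le c\sum_{r=0}^\delta A_r\,\varphi\Big(\frac{f^0(r)}{f^*(r)}\Big)\le2c\sum_{r<b}A_r .
\]
With \eqref{eq:gap} this proves \eqref{eq:near}.

\noindent\textbf{Discussion:} Let $b>0$ and $\ell=h-b\ge\max[12,2\log_2(n+1)]$. For $r\le b+\ell/4$ we have $T-2r\ge\ell/2$ and $q^{n-r}\ge n+1$. Therefore
\[
\frac{A_{r+1}}{A_r}=\frac{q^{T-r}-1}{q^{r+1}-1}(1-q^{r-n})\,q^{-n/(q^{n-r}-1)}\ge q^{\ell/2-3}\ge q^{\ell/4},
\]
and the ratio of sums in \eqref{eq:near} is at most $2q^{-\ell^2/16}$.

\subsection{Proof of Theorem~\ref{thm:long}}

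\begin{lemma}\label{lem:pure}
Let $m\le n$. The optimal input has a single active rank if and only if $T\ge T_0$. In that case the rank is $h$, and $J(h-1,h)\ge n$.
\end{lemma}

\begin{IEEEproof}
A single optimal rank must be $\delta$, because $f(\delta)>0$. This input has $D_0=n\delta$ and $D_\delta=C_\delta$, and
\begin{equation}\label{eq:srange}
T-\delta\le s(r)=\log\frac{q^T-q^r}{q^\delta-q^r}<T-\delta+1 .
\end{equation}

\emph{First case: $T<n+h$.} Then $T<n+\delta$, so $C_\delta\le\sum_{r<\delta}s(r)<n\delta$. The input is not optimal.

\emph{Second case: $T>n+h$.} Now $\delta=h$ and $T-h-n\ge1$, so \eqref{eq:srange} gives $s(r+1)-n\le2(s(r)-n)$. On the other hand $t(r+1)-n>2(t(r)-n)$. Hence $u(0),\dots,u(h-1)$ has pattern $(+,-)$. By Lemma~\ref{lem:rank}(c), $D_h$ is maximal if and only if $\Delta_{h-1}\ge0$, that is, $J(h-1,h)\ge n$.

\emph{Third case: $T=n+h$.} Expanding in power series,
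\[
s(r)-t(r)=\sum_{j\ge1}a_jq^{(r-n)j},\qquad a_j=\int_{-h}^{n-h}q^{jx}\,dx-n .
\]
The sequence $a_j$ is convex and $a_0=0$. So either no $a_j$ is positive, or for some $j_0$ the positive ones are exactly those with $j\ge j_0$. In the latter case $q^{-rj_0}(s(r)-t(r))$ is nondecreasing in $r$. Either way $-u$ has pattern $(+,-)$ on $\{0,\dots,h-1\}$. By Lemma~\ref{lem:rank}(c), once $D_k$ increases it keeps increasing, so its maximum is $D_0$ or $D_h$. The input is therefore optimal if and only if $C_h\ge nh$. If it is, then $J(h-1,h)\ge n$ at this $T$, and hence at every larger $T$.
\end{IEEEproof}

If $T-h\ge t(h-1)$, then $u(r)\ge0$ for $r<h$ by \eqref{eq:srange}. This gives the upper bound on $T_0$. Lemma~\ref{lem:pure} proves the rest of the theorem for $m\le n$. For $m>n$ we need one more fact.

\begin{lemma}\label{lem:dich}
If the optimal input has an active rank above $n$, then it has none below $n$, and $\Delta_{n-1}>0$.
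\end{lemma}

\begin{IEEEproof}
Lemma~\ref{lem:incr}(b) gives $\Delta_n\ge0$ and $\Delta_{n-1}>0$, so $n-1$ is not active. Suppose that $j\le n-2$ is the largest active rank below $n$. Then $\Delta_j\le0$, so $u(r)\le0$ for some $r\le j$. For $j<r'<n$ we have $\mu_{r'}\ge q^n$, and hence $u(r')<0$ by Lemma~\ref{lem:incr}(c).

For $r\le j$ the ratio $W(r|n)/W(r|j)$ increases with $r$, so it is at most $\gb njq^{-n(n-j)}\le\gamma q^{-(n-j)^2}\le\gamma/16$. By \eqref{eq:Delta},
\[
\Delta_n\le\sum_{r\le j}V(r|n)s(r)-nW(n|n)\le\frac\gamma{16}(\Delta_j+n)-\frac n\gamma<0,
\]
which is a contradiction.
\end{IEEEproof}

Lemmas~\ref{lem:incr}(c) and~\ref{lem:rank}(c) show that, for any input supported on ranks at least $n$,
\begin{equation}\label{eq:down}
\Delta_{n-1}\ge0\quad\Longrightarrow\quad\Delta_0,\dots,\Delta_{n-1}\ge0 .
\end{equation}

To prove (b), suppose that a rank above $n$ is active. Lemma~\ref{lem:dich} and \eqref{eq:down} give $\Delta_0,\dots,\Delta_{n-1}\ge0$. Replacing the input by rank $n$ alone lowers each $\mu_r$ and raises each $s(r)$, so these inequalities persist. Thus rank $n$ alone is optimal for the channel with $m=n$, and $T\ge T_0$. Consequently, for $T<T_0$ the optimal input is that of the channel with $m=h$, and Lemma~\ref{lem:pure} applies.

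To prove (a), note that $k$ exists by Lemma~\ref{lem:pure}. If $k=M$ or $J(k,k)\le n$, use rank $k$ alone. Then $\Delta_{k-1}\ge0$, and $\Delta_k\le0$ unless $k=M$. Otherwise, move the mass continuously from rank $k$ to rank $k+1$. Then $\Delta_k$ passes from $J(k,k)-n>0$ to $J(k,k+1)-n<0$, and we stop where $\Delta_k=0$. In both cases Lemma~\ref{lem:incr}(b) and \eqref{eq:down} show that the active ranks maximize $D$. So the input is optimal.

\subsection{Proof of Theorem~\ref{thm:mid}}

\noindent\textbf{Part (a).} Use ranks $1$ and $2$, and put $y=4+9\alpha_1/\alpha_2$. By \eqref{eq:f},
\[
\big(f(0),f(1),f(2)\big)=\frac1{9(y+5)}\Big(y-3,\ \frac y{40},\ \frac1{130}\Big).
\]
Since $\Delta_1=\frac8{81}\big(s(0)+6s(1)\big)-2$, the equation $\Delta_1=0$ reads
\begin{equation}\label{eq:sextic}
y^5(y-3)=c,\qquad c=\frac{2^9\,3^{81/4}}{5\cdot13^6}\approx9.7\cdot10^4 .
\end{equation}
It has a root $y>5$. There $3^{s(0)}=40(y-3)/y>16>3^{9/4}$, so $\Delta_0=\frac89s(0)-2>0$. This input is therefore optimal, and $C=D_1$ gives
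\[
3^{9C}=\frac{40^8}c\Big(\frac{(y+5)^3}y\Big)^3 .
\]
If $3^C$ were expressible by radicals, then $(y+5)^3/y$ would be, and so would $y$, by solving a cubic.

Consider \eqref{eq:sextic} over $\mathbb K=\mathbb Q(3^{1/4})$, and normalize valuations to have value group $\mathbb Z$ on $\mathbb K$. The prime $5$ is unramified in $\mathbb K$. Above $5$, therefore, $c$ has valuation $-1$ and every root has valuation $-1/6$. So the sextic is irreducible. Above $2$, the valuation of $c$ is $9e$, where $e\le4$ is the ramification index. The Newton polygon gives five roots of valuation $9e/5\notin\mathbb Z$, so $5$ divides the order of the Galois group.

A transitive group of degree $6$ that contains a $5$-cycle is doubly transitive, hence primitive. By Galois's theorem, a solvable primitive group has prime power degree. So the group is not solvable, and $y$ is not expressible by radicals.

\noindent\textbf{Part (b).} By Theorem~\ref{thm:long}(b) we may assume $m=h$. Let $K=\rank X$, and let $Z$ be the signed distance from $\{k,k+1\}$ to $K$. Let $C^{(z)}$ be the capacity under the constraint $Z=z$. It is $C_{k,k+1}$ for $z=0$ and one of the $C_j$ otherwise. Every input satisfies
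\[
I(X;Y)=H(Z)+I(X;Y|Z)-H(Z|Y)\le H(Z)+\E\,C^{(Z)}\le\widehat C .
\]
Take $\mathbb P[Z=z]=q^{C^{(z)}-\widehat C}$, with the best input for each $z$. Then $I(X;Y)=\widehat C-H(Z|Y)$, and so
\begin{equation}\label{eq:two}
0\le\widehat C-C\le\min\big[H(Z),\,H(K-\rank Y)\big].
\end{equation}

Apply Lemma~\ref{lem:concave} with $\Gamma=\rho$ and $\nu=h$. By \eqref{eq:gauss}, $\Phi(j)\le C_j\le\Phi(j)+\log\gamma$. By Lemma~\ref{lem:rank}(b), $c_j\ge2(1-1/q)+(T-j)q^{j-n}/8$. Put $\epsilon=q^{k-n}$ and $\kappa=(T-k-1)\epsilon/16$. The first step away from $\{k,k+1\}$ lowers $\Phi$ by at least $1-1/q+\kappa$. Each further step lowers it by at least $2(1-1/q)$ more than the step before. With $\theta=q^{-(1-1/q)}\le\min[q^{-1/2},2/q]$, this gives
\[
\mathbb P[Z=z]\le\gamma\,\theta^{z^2}q^{-\kappa},\qquad z\ne0 .
\]
Hence $\E|Z|=O(q^{-1-\kappa})$. By Lemma~\ref{lem:rank}(b) again,
\[
\E[K-\rank Y]\le\frac{\E\,q^{K-n}}{q-1}\le2\epsilon\Big(1+\gamma\sum_{z\ge1}q^z\theta^{z^2}\Big)=O(\epsilon).
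\]
All these constants are absolute. Let $x=\min[\epsilon,q^{-1-\kappa}]\le1/q$. Lemma~\ref{lem:entropy} with $\tau=1/x$ bounds \eqref{eq:two} by $O(x\ln(1/x))$ bits.

It remains to bound $x$ for large $n$. If $\epsilon>32(\log_2n)/n$, then $k\ge n-\log_2n$. The inequality $\Phi(k)\ge\Phi(k-1)$ gives $(T-k)v_{k-1}\ge\rho(k-1)\ge(k-1)v_{k-1}$. So $T-k-1\ge k-2\ge n/2$, whence $\kappa\ge\log_2n$ and $x\le1/n$. Thus $x=O(\ln n/n)$ for large $n$ in either case. Together with $x\le1/q$, this gives $x=O(\ln(n+q)/(n+q))$ and completes the proof.

\subsection{Solution for Large Field Size}\label{sec:largeq}

We prove Theorem~\ref{thm:support}. For $T\le n$ it follows from Theorem~\ref{thm:short}. If $T>n+h$ and $q>T+1$, then $T\ge T_0$, and $J(k,j)\le Tv_k\le T/(q-1)<n$ for $k\ge n$. Theorem~\ref{thm:long} then shows that only rank $h$ is active.

So let $n<T\le n+h$, and put $b=T-n$ and $\ell=h-b\le n-1$. We show that the weights $p^0$ of \eqref{eq:p0} almost satisfy the Kuhn--Tucker conditions, find the sign of the defect, and then remove it.

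Multiply \eqref{eq:fp} by $q^{nr}$ to get $g(r)=q^{nr}f(r)=\sum_kB_{rk}p_k$, where
\[
B_{rk}=q^{n(r-k)}\prod_{i=0}^{T-k-1}\frac{q^{T-r}-q^i}{q^{T-k}-q^i},\qquad0\le r\le T .
\]
Here $B_{rk}=0$ for $r>k$, and $B_{rk}\sim q^{(k-r)(b-k)}$ for $r\le k$. Define $g^0$ and $g^*$ from $f^0$ and $f^*$ in the same way. Since $g^*(r)\to1$, we have $p^0_k\to1$ for $b\le k\le h$.

\begin{lemma}\label{lem:defect}
There is $\eta=\eta(q)\to0$, of sign $(-1)^\chi$ for large $q$, such that $g^0(r)-g^*(r)\sim\eta$ for every $r<b$.
\end{lemma}

\begin{IEEEproof}
Put $z_r=q^{r-n-1}$ and $\Lambda=n\ln q$. Summing geometric series gives $g^*(r)=F(z_r)$ for $r\le h$, where
\[
F(z)=\exp\Big(-\Lambda\sum_{j\ge1}\frac{z^j-z_0^j}{1-q^{-j}}\Big).
\]
Let $P$ be the Taylor polynomial of $F$ of degree $\ell+1\le n$. As $q\to\infty$, $F(w/\Lambda)\to e^{-w}$ uniformly on the complex disc $|w|\le1$. By Cauchy's estimates, the coefficient of $z^j$ in $P$ is asymptotic to $(-\Lambda)^j/j!$, and $F(z)-P(z)=O(|\Lambda z|^{\ell+2})$ for $|\Lambda z|\le1/2$.

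For $k\ge b$ we have $T-k\le n$, so $B_{rk}$ is a polynomial in $z_r$ of degree at most $n$. Hence so is $g^0(r)$. Lagrange interpolation at $z_b,\dots,z_T$ gives, for $r<b$,
\[
g^0(r)-P(z_r)=\sum_{i=0}^n\omega_i\big[g^0(b+i)-P(z_{b+i})\big],\qquad
\omega_i=\prod_{\substack{0\le l\le n\\ l\ne i}}\frac{q^{r-b}-q^l}{q^i-q^l}\sim(-1)^iq^{-\binom{i+1}2}.
\]
Put $E=\binom{\ell+2}2$, and note that $z_{b+i}\le q^{i-\ell-1}$. The terms with $i\ne\ell+1$ are of two kinds.
\begin{itemize}
\item For $i\le\ell$ we have $g^0(b+i)=F(z_{b+i})$. The bracket is $O(\Lambda^{\ell+2}q^{-(\ell+2)(\ell+1-i)})$, and $E-\binom{i+1}2\le(\ell+1)(\ell+1-i)$.
\item For $i\ge\ell+2$ we have $g^0(b+i)=0$. The bracket is $O(\Lambda^{\ell+1}q^{(\ell+1)(i-\ell-1)})$, and $\binom{i+1}2-E\ge(\ell+2)(i-\ell-1)$.
\end{itemize}
Each of these terms is therefore $O(\Lambda^{\ell+2}q^{-E-1})=o(q^{-E})$. So is $g^*(r)-P(z_r)$, because $z_r\le q^{-\ell-2}$.

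Since $g^0(h+1)=0$, the term $i=\ell+1$ is asymptotic to
\[
\eta=(-1)^\ell q^{-E}P(q^{h-n}).
\]
If $m<n$, then $P(q^{h-n})\to1$ and $\ell=m+n-T$. If $m\ge n$, then $P(1)\sim(-\Lambda)^{\ell+1}/(\ell+1)!$, so $\eta<0$. In both cases this term dominates and has sign $(-1)^\chi$.
\end{IEEEproof}

Let $a=b-\chi$ and $p=p^0+|\eta|\xi$, where $\xi$ is supported on $\{a,\dots,h\}$. We let $\xi$ range over the box given by $|\xi_k|\le1/4$ for $k\ge b$ and, if $\chi=1$, by $|\xi_{b-1}-1|\le1/2$. For large $q$ the weights $p_a,\dots,p_h$ are positive. Uniformly in $\xi$,
\begin{equation}\label{eq:pert}
\frac{g(r)-g^*(r)}{|\eta|}=
\begin{cases}
\xi_r+o(1),& b\le r\le h,\\
1+\xi_b+o(1),& r<b,\ \chi=0,\\
-1+\xi_b+(\xi_{b-1}+o(1))\,q^{b-1-r},& r<b,\ \chi=1 .
\end{cases}
\end{equation}
Put $\Theta_k=|\eta|^{-1}\E_k\ln(g/g^*)$. We saw in \S\ref{sec:short} that $\E_k\log f^*=-nk$ for $k\le h$. So, after normalizing $p$, we have $D_k=c-|\eta|\Theta_k/\ln q$ for $k\le h$, with $c$ independent of $k$.

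For $k\ge a$, the ranks $r<k$ contribute $o(1)$ to $\Theta_k$. Indeed $W(r|k)=O(q^{-(n-r)(k-r)})$, and $(n-r)(k-r)\ge2(b-1-r)$ when $r\le b-2$. Hence $\Theta_k=\xi_k+o(1)$ for $k\ge b$, and $\Theta_{b-1}=\xi_{b-1}-1+\xi_b+o(1)$ if $\chi=1$.

Each of $\Theta_a,\dots,\Theta_h$ thus has opposite signs on the two faces of the box where its own coordinate is extreme. By the Poincar\'e--Miranda theorem they have a common zero, and there $D_a=\dots=D_h$. For $r<a$, \eqref{eq:pert} gives $g(r)>g^*(r)$, so $D_k<D_a$ for $k<a$. Finally, if $m>n$, then $a\le n-1$ and $\Delta_{n-1}=0$, so Lemma~\ref{lem:incr}(b) gives $D_k<D_n$ for $k>n$. The input is optimal, and Theorem~\ref{thm:support} follows.

\noindent\textbf{Discussion:} Over small fields the active ranks can have a gap. Take $q=2$, $n=15\cdot2^i$, $m=n-i-3$ and $T=n+m$, so that $n2^{m-n}=15/8$, and let $i\to\infty$. Since $m-\rho(m)\ge1-W(m|m)\sim2^{m-n}$, \eqref{eq:gauss} gives $C_m-nm\le\log_2\gamma-15/8+o(1)<0$. So rank $m$, which must be active, is not the only active rank. On the other hand $\mu_r\le2^m$, so $\Delta_{m-1}\ge J(m-1,m)-n$. For rank $m$ alone, $u(0),\dots,u(m-1)$ are uniformly bounded, $u(m-1)\to1/16$ and $W(m-1|m-1)\to1$. Hence $J(m-1,m)-n\to1/16$, and rank $m-1$ is not active.

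\section{Multiple Sources Scenario: The Rate Region}\label{sec:mac}

This section proves Theorem~\ref{thm:mac}.

\subsection{Achievability Scheme}

For \eqref{eq:cv}, source $i$ sends $d_i$ packets and pads with zero rows. The first $|\bd|$ symbols of the $|\bd|$ packets form an identity matrix, and the other symbols are independent and uniform. The receiver reads the relevant columns of the $G_i$ from the headers. Those belonging to $S$ form a uniform $n\times d_S$ matrix, so $I(X_S;Y|X_{S^c})=(T-|\bd|)\rho(d_S)$. Hence $\Rca_{\rm cv}\subseteq\Rca$.

For \eqref{eq:box}, source $i$ sends a basis of a uniformly random subspace of dimension $d_i$. The inputs are independent because only one $d_i$ is random. Since $|\bd|\le\min[n,T]$, with probability $1-O(1/q)$ the sum $\Pi$ is direct and $\sspan Y=\Pi$. Fano's inequality gives $H(\Pi|Y)=O(1/q)$.

Let $K_S$ be the dimension of $\Pi/\sum_{i\notin S}\sspan{X_i}$. Given $X_{S^c}$ and $K_S$, this quotient is by symmetry a uniform subspace of a space of dimension $T-\dim\Pi+K_S$. Therefore
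\begin{align*}
I(X_S;Y|X_{S^c})&\ge H(\Pi|X_{S^c})-H(\Pi|Y)\\
&\ge H(K_S|X_{S^c})+\E[K_S(T-\dim\Pi)]-O(1/q)\\
&\ge H(d_S)+\E[d_S(T-|\bd|)]-O(1/q),
\end{align*}
uniformly in the law of $\bd$. As $H(d_S)=\sum_{i\in S}H(d_i)$, every point of $\Rca^*$ is within $O(1/q)$ of $\Rca$.

\subsection{Outer Bound on the Rate Region}

All the regions involved are compact, convex, and closed under decreasing coordinates within the nonnegative orthant. So it suffices to compare the maxima of $\sum_iw_iR_i$ for nonnegative weights whose largest entry is $1$. After relabeling, let $1=w_1\ge\dots\ge w_L\ge w_{L+1}=0$. Put $\lambda_j=w_j-w_{j+1}$ and $M_j=m_1+\dots+m_j$. Then $\sum_j\lambda_j=1$, and we must bound
\[
\Sigma=\sum_j\lambda_j\,I(X_1,\dots,X_j;Y|X_{j+1},\dots,X_L)
\]
over independent inputs.

If $T=1$, then $\Pi$ takes two values and $\Sigma\le\log2$. This value is attained in $\Rca^*$ with $d_1$ uniform on $\{0,1\}$, so both parts hold. From now on let $T\ge2$.

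Let $\Pi_{>j}=\sum_{i>j}\sspan{X_i}$, $K=\dim\Pi$ and $K_j=\dim(\Pi/\Pi_{>j})$. Then $K_j\le\min[K,M_j]$. Let $N_j$ be the rank of the rows of $Y$ modulo $\Pi_{>j}$. Given the inputs, $N_j$ has law $W(\cdot|K_j)$.

\begin{lemma}\label{lem:quot}
We have $\Sigma\le\sum_j\lambda_j\big(H(N_j)+\E[(T-K)\rho(K_j)]\big)+\log\gamma$.
\end{lemma}

\begin{IEEEproof}
Condition on $X_{j+1},\dots,X_L$, and let $\bar Y$ be $Y$ reduced modulo $\Pi_{>j}$. Given $\bar Y$, the rows of $Y$ are uniform on their cosets whatever the other inputs are. So we may replace $Y$ by $\bar Y$. Its rows lie in a fixed space of dimension $T'=T-K+K_j$, and
\begin{align*}
H(\bar Y)&\le H(N_j)+\E\log\Big(\gb{T'}{N_j}\psi(n,N_j)\Big),\\
H(\bar Y|X_1,\dots,X_j)&\ge\E\log\Big(\gb{K_j}{N_j}\psi(n,N_j)\Big),
\end{align*}
where the second bound comes from conditioning on $N_j$ as well. Subtract, apply \eqref{eq:gauss}, and average over $X_{j+1},\dots,X_L$.
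\end{IEEEproof}

The next lemma shows that any randomness in the dimensions, beyond a choice between two adjacent values, costs a proportional amount of rate.

\begin{lemma}\label{lem:stab}
Let $T\ge2$ and $1\le\nu\le\min[T,M_L]$. Let $\sigma$ be nondecreasing and concave with $\sigma(0)=0$. Take $\Phi$ and $k$ from Lemma~\ref{lem:concave} with $\Gamma(x)=\sum_j\lambda_j\sigma(\min[x,M_j])$. For integers $0\le K\le\nu$ and $0\le K_j\le\min[K,M_j]$, let $K'$ be the point of $\{k,k+1\}$ nearest to $K$, and let $K'_j=\min[K',M_j]$. Then
\[
\sum_j\lambda_j\Big((T-K)\sigma(K_j)+|\sigma(K_j)-\sigma(K_j')|\Big)\le\Phi(K').
\]
\end{lemma}

In both applications we put $d_j=K'_j-K'_{j-1}$, with $K'_0=0$. Then $0\le d_j\le m_j$ and $|\bd|=K'$. Only the coordinate with $M_{j-1}\le k<M_j$ depends on $K'$.

\noindent\textbf{Part (a).} Apply Lemma~\ref{lem:stab}, with $\sigma(x)=x$ and $\nu=\min[n,T,M_L]$, to $\bar K=\min[n,K]$ and $\bar K_j=\min[n,K_j]$. We have $(T-K)\rho(K_j)\le(T-\bar K)\bar K_j$ and $\E|N_j-\bar K_j|\le1/(q-1)$. Lemma~\ref{lem:entropy} with $\tau=q$ gives
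\[
H(N_j)\le H(K'_j)+H(N_j-K'_j)\le H(K'_j)+\E|\bar K_j-K'_j|+O(1/q).
\]
Lemmas~\ref{lem:quot} and~\ref{lem:stab} now yield
\[
\Sigma\le\sum_j\lambda_j\big(H(K'_j)+\E[K'_j(T-K')]\big)+O(1/q).
\]
The sum on the right is the value of $\sum_iw_iR_i$ at the top corner of the box \eqref{eq:box} for $\bd$. This proves (a).

\noindent\textbf{Part (b).} Apply Lemma~\ref{lem:stab} with $\sigma=\rho$ and $\nu=\min[T,M_L]$. The possible values of $\rho(K'_j)$ are within $1/2$ of a constant $y_j$. By Lemma~\ref{lem:rank}(b), both $N_j$ and $\rho(K_j)$ fall short of $\min[n,K_j]$ by at most $1$ on average. Hence
\[
\E|N_j-y_j|\le\tfrac52+\E|\rho(K_j)-\rho(K'_j)| .
\]
Lemma~\ref{lem:entropy} with $\tau=3/2<q$, followed by Lemmas~\ref{lem:quot} and~\ref{lem:stab}, gives
\[
\Sigma\le\E\,\Phi(K')+\log\big(5\,(3/2)^{5/2}\gamma\big)\le\E\,\Phi(K')+\log64 .
\]
For each value of $K'$, the rates $R_j=(T-K')\big(\rho(K'_j)-\rho(K'_{j-1})\big)$ satisfy \eqref{eq:cv}, because $\rho$ is concave. They have $\sum_jw_jR_j=\Phi(K')$. This proves (b).

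\section{Conclusions}\label{sec:concl}

The uniform matrix channel can be analyzed without assuming a large field. Its capacity is now known exactly for $T\le n$ and for $T\ge T_0$, and up to a uniformly vanishing error in between. With any number of sources, coding vectors come within $6$ bits of the whole capacity region.

For $n<T<T_0$ we have no exact expression for the capacity, and Theorem~\ref{thm:mid}(a) rules out one in radicals. We have not determined the active ranks in this window for small $q$. The best constant in Theorem~\ref{thm:mac}(b) is also open.

\appendices
\section{Proofs}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rank}]
(a) A new uniform column raises the rank from $r$ to $r+1$ with probability $1-q^{r-n}$, and otherwise leaves it unchanged.

(b) By (a), $v_k=\E_k(1-q^{r-n})$, which lies in $[0,1]$ and is at least $1-q^{k-n}$. By (a) again, $v_{k-1}-v_k=\sum_rV(r|k-1)(q-1)q^{r-n}\ge0$. For $k\le n$ the term $r=k-1$ equals $W(k|k)(1-1/q)q^{k-n}\ge q^{k-n}/8$. Also for $k\le n$, $k-\rho(k)=\sum_{j<k}(1-v_j)\le q^{k-n}/(q-1)$. Transposing the matrix gives the bound for $k\ge n$.

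(c) The ratio $l(r)=W(r|k)/W(r|k')=q^{n(k'-k)}\psi(k,r)/\psi(k',r)$ is nonincreasing on $0\le r\le k'$. Let $r_1\le k$ be the first index with $u(r_1)<0$. Then $(l(r)-l(r_1))u(r)\ge0$ for all $r$. Averaging gives $l(r_1)\E_{k'}u\le\E_ku<0$, and $l(r_1)>0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:entropy}]
Apply Gibbs' inequality with the distribution proportional to $\tau^{-|z-c|}$. If $x$ is the fractional part of $c$, the normalizing sum is $(\tau^{-x}+\tau^{x-1})/(1-1/\tau)$. By convexity in $x$ it is at most $(\tau+1)/(\tau-1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:concave}]
The formula for $c_j$ follows from $\Phi(j)-\Phi(j-1)=(T-j)\beta_{j-1}-\Gamma(j-1)$, and its lower bound from $T-j\ge1$. So $\Phi(j)+\Phi(j+1)$ is concave in $j$. It follows that $\Phi(j+1)\ge\Phi(j-1)$ for $j\le k$, and that the reverse holds for $j>k$. Substitute these into the definition of $c_j$.
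\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:incr}]
(a) Since $\psi(k,r+1)=\psi(k,r)(q^k-q^r)$, \eqref{eq:f} gives $f(r+1)/f(r)=(\mu_r-q^r)/(q^T-q^r)\le1$. Passing from $r$ to $r+1$ multiplies the weights in $\mu_r$ by a factor that increases with $k$, so $\mu_{r+1}\ge\mu_r$. Equation \eqref{eq:Delta} is Lemma~\ref{lem:rank}(a) with $\phi=-\log f$.

(b) For $r\le n-1\le k$,
\[
\frac{V(r|k+1)}{V(r|k)}=q^{-n}\frac{q^{k+1}-1}{q^{k+1-r}-1}\le q^{-n}\frac{q^n-1}{q-1}\le1-q^{-n},
\]
because the ratio increases with $r$ and does not increase with $k$. As $s\ge0$, we get $\Delta_{k+1}+n\le(1-q^{-n})(\Delta_k+n)$.

(c) Using $\mu_r\le\mu_{r'}$ and then $\mu_{r'}\ge q^n$,
\[
s(r')-s(r)\le\log\frac{\mu_{r'}-q^r}{\mu_{r'}-q^{r'}}\le\log\frac{q^n-q^r}{q^n-q^{r'}}=\log\frac{t(r')}{t(r)}<t(r')-t(r).
\]
The last step holds because $n\ge2$ here, so that $t(r)\ln q>1$.

(d) All optimal inputs have the same output distribution \cite[\S4.5]{Gal}, and hence the same $D_k$. By (b), at most two maximizers of $D_k$ exceed $n-2$, so there are at most $n+1$ maximizers in all. With $x=q^{-k}$,
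\[
W(r|k)=\gb nrx^{n-r}\prod_{i<r}(1-q^ix),\qquad0\le r\le n .
\]
These polynomials form a basis in degree at most $n$. So the law of $\rank Y$ determines $\sum_k\alpha_kq^{-jk}$ for $0\le j\le n$, and the Vandermonde determinant shows that it determines $\alpha$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:stab}]
By Lemma~\ref{lem:concave}, each step away from $\{k,k+1\}$ lowers $\Phi$ by at least the absolute change in $\Gamma$. Hence
\[
\Phi(K')-\Phi(K)\ge|\Gamma(K)-\Gamma(K')|=\sum_j\lambda_j\big|\sigma(\min[K,M_j])-\sigma(K'_j)\big| .
\]
If $K<T$, then also
\[
\Phi(K)-\sum_j\lambda_j(T-K)\sigma(K_j)\ge\sum_j\lambda_j\big|\sigma(\min[K,M_j])-\sigma(K_j)\big| .
\]
Add the two inequalities and use the triangle inequality.

Now let $K=T$. Since $\Phi(T)=0\le\Phi(T-2)$, we have $k\le T-2$. So $1\le K'\le T-1$ and $\Phi(K')\ge\Phi(T-1)=\Gamma(T-1)$. Moreover $|K_j-K'_j|\le\min[T-1,M_j]$. As $\sigma$ is nondecreasing and subadditive, $\sum_j\lambda_j|\sigma(K_j)-\sigma(K'_j)|\le\Gamma(T-1)$, as required.
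\end{IEEEproof}

\end{document}
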